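\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\mo}{mod}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Ph}{Ph}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\newcommand\mA{\mathcal A}
\newcommand\mD{\mathcal D}
\newcommand\mP{\mathcal P}
\newcommand\mS{\mathcal S}
\newcommand\mT{\mathcal T}
\newcommand\bK{\mathbf K}
\newcommand\bD{\mathbf D}
\newcommand\bZ{\mathbb Z}
\newcommand\bN{\mathbb N}
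\newcommand\bF{\mathbb F}

\begin{document}

\title{On the center of an unbounded derived category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend a theorem of Krause and Ye on graded centers to unbounded
complexes over any additive category. Restriction to bounded complexes
is an isomorphism modulo phantom maps. Its kernel has square zero, and
in characteristic $p$ its image contains all $p$-th powers. Examples
show that these statements are sharp: for the derived category of a
ring, restriction need be neither injective nor surjective.
\end{abstract}

\maketitle

\section{Introduction}

The graded center $Z^*(\mT)$ of a triangulated category $\mT$ is formed,
in degree $t$, by the natural transformations
$\eta\colon\mathrm{Id}\to\Sigma^t$ with $\eta\Sigma=(-1)^t\Sigma\eta$.
An action of a graded commutative ring on $\mT$ is a homomorphism into
$Z^*(\mT)$; see \cite{BF,Li}. Centers are usually computed on a small
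subcategory, and one then needs to know how much of the answer carries
over to the whole category.

The basic result is due to Krause and Ye \cite[Theorem~2.5]{KY}. If $\mA$
is an abelian category with enough projectives and $\mP$ is its
subcategory of projectives, then restriction is an isomorphism
$Z^*(\bD^b(\mA))\to Z^*(\bK^b(\mP))$. For later work on these centers we
refer to \cite{Bo,CY}. Less is known about unbounded complexes. Hereditary
categories are treated in \cite[\S3]{KY}. Recently Schneider and
Sorensen \cite{SS} considered smooth representations of a $p$-adic Lie
group in characteristic $p$. They proved that restriction from the
unbounded derived category to complexes with left bounded cohomology has
a kernel of square zero, using the fact that products have finite
cohomological amplitude.

One would like the restriction map
\begin{equation}\label{eq:res}
Z^*(\bD(\Mod R))\longrightarrow Z^*(\bD^b(\Mod R))
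\end{equation}
to be an isomorphism for every ring $R$. We show that this is false, and
we prove a comparison theorem which holds in its place. The contents of
the sections are as follows.

In \S2, we let $\mP$ be an arbitrary additive category and consider the
restriction map $Z^*(\bK(\mP))\to Z^*(\bK^b(\mP))$. We prove
(Theorem~\ref{thm:main}) that
\begin{enumerate}
\item it becomes an isomorphism after factoring phantom maps out of $\bK(\mP)$;
\item its kernel has square zero;
\item its image contains $\eta^m$ whenever $\eta$ is homogeneous, $m\eta=0$ and $m\ge2$;
\item in degree zero its image is dense: every element can be matched
on all complexes of any prescribed length.
\end{enumerate}
The same holds for every subcategory of $\bK(\mP)$ that contains the bounded
complexes and is stable under shifts and truncation. The theorem of Krause and Ye is a case in
which there are no phantom maps. Statements (2)--(4) apply to
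\eqref{eq:res}, and more generally to the derived category of any
Grothendieck category. In particular, the result of Schneider and Sorensen
holds without any hypothesis on products, and for restriction all the way
to $\bD^b$.

In \S3, we compute the image of \eqref{eq:res} in degree zero for
$R=k[x]/(x^2)$. It has countable dimension, whereas the target has
uncountable dimension. The computation shows that both the hypothesis and
the exponent in (3) are optimal. In \S4, we give a local ring with radical
cube zero for which \eqref{eq:res} is not injective, so (2) is optimal too.

In \S5, we prove a version of (3) for any triangulated category that is
generated by a subcategory in finitely many steps. For a ring of
characteristic $p$ and cardinality less than $\aleph_\omega$, it follows that
the centers of $\bD(\Mod R)$ and of the perfect complexes agree up to
nilpotent elements and $p$-power roots.

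\section{Extending central elements to unbounded complexes}

Let $\mT$ be an additive category with an autoequivalence $\Sigma$. We
regard a morphism $X\to\Sigma^sY$ as a morphism $X\to Y$ of degree $s$, and
we omit shifts from compositions. Given endomorphisms $e_X$ and $e_Y$ of
degree $t$ and a morphism $f\colon X\to Y$ of degree $s$, put
\[ [e,f]=e_Yf-(-1)^{st}fe_X. \]
Then $Z^t(\mT)$ consists of the families $e=(e_X)_{X\in\mT}$ of degree $t$
with $[e,f]=0$ for all homogeneous $f$. If $\mT$ is large, we form this
group in a larger universe.

Now let $\mP$ be an additive category. As in \cite{KY}, differentials
lower the index, and $\bK^+$, $\bD^+$ refer to complexes with $X_i=0$ for
$i\ll0$. A \emph{graded map} $f\colon X\to Y$ of degree $s$ is a family of
morphisms $f_i\colon X_i\to Y_{i-s}$, and $\partial f=df-(-1)^sfd$. The
morphisms of degree $s$ in $\bK(\mP)$ are the cycles of degree $s$ modulo
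boundaries.

For an interval $J\subseteq\bZ$, the brutal truncation $X_J$ is obtained by
replacing $X_i$ with zero for $i\notin J$. Thus $X_{\le n}$ is a subcomplex of
$X$ and $X_{\ge n}$ is a quotient. A graded map between truncations of $X$
and $Y$ is extended by zero to a graded map $X\to Y$. For graded maps
$f,g\colon X\to Y$ of the same degree and $n\ge0$, we write
\begin{align*}
f=_ng&\quad\text{if $f_i=g_i$ for all $|i|\le n$},\\
f\sim_ng&\quad\text{if $f-g=_n\partial h$ for some graded map $h$}.
\end{align*}

\begin{defn}
A cycle $f$ is a \emph{phantom} if $f\sim_n0$ for all $n$. A full
subcategory $\mT\subseteq\bK(\mP)$ is \emph{admissible} if it contains
$\bK^b(\mP)$ and is closed under $\Sigma^{\pm1}$ and under the operations
$X\mapsto X_{\le n}$.
\end{defn}

The phantoms form a $\Sigma$-stable ideal $\Ph$, and a phantom starting at a
bounded complex is null-homotopic. Hence $\bK^b(\mP)$ is a full subcategory
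of the additive quotient $\mT/\Ph$. The following is the main result of the
paper.

\begin{thm}\label{thm:main}
Let $\mP$ be an additive category, let $\mT\subseteq\bK(\mP)$ be admissible,
and let $\rho\colon Z^*(\mT)\to Z^*(\bK^b(\mP))$ be the restriction map.
\begin{enumerate}
\item Restriction is an isomorphism
$Z^*(\mT/\Ph)\xrightarrow{\sim}Z^*(\bK^b(\mP))$. In particular, $\rho$ is an
isomorphism if every phantom in $\mT$ is zero.
\item We have $(\Ker\rho)^2=0$.
\item Let $\eta\in Z^t(\bK^b(\mP))$. If $m\eta=0$ for an integer $m\ge2$, then
$\eta^m$ is in the image of $\rho$. If $t$ is odd, then $\eta^2$ is always in
the image.
\item For each $\eta\in Z^0(\bK^b(\mP))$ and $n\ge1$, some element of
$Z^0(\mT)$ agrees with $\eta$ on all complexes concentrated in $n+1$
consecutive degrees.
\end{enumerate}
\end{thm}

The proof takes several steps. Fix $\eta\in Z^t(\bK^b(\mP))$. For each complex
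$X$ and each finite interval $J$, choose a cycle $z_X^J\colon X_J\to X_J$
representing $\eta_{X_J}$ and depending only on the complex $X_J$. Put
\[ J_n=[-n-|t|-1,\ n+|t|+1]. \]
For maps of degree $t$, the relation $\sim_n$ involves only the terms of
the complexes with index in $J_n$.

\begin{lem}\label{lem:local}
Let $J$ be a finite interval containing $J_n$.
\begin{enumerate}
\item If $J'\supseteq J$ is a finite interval, then $z_X^{J'}\sim_nz_X^J$.
\item Suppose that $\zeta\in Z^t(\mT/\Ph)$ restricts to $\eta$ and that
$X\in\mT$. Then $e\sim_nz_X^J$ for each cycle $e$ representing $\zeta_X$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $J=[a,b]$. Put $X'=X_{J'}$ in case (1) and $X'=X$ in case (2). The chain
maps $X'\leftarrow X'_{\le b}\to X_J$ are the identity in all degrees
belonging to $J$. By naturality, their commutators with $\eta$, respectively
$\zeta$, are phantoms, so they are $\sim_n0$. All three complexes
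coincide with $X$ on $J_n$, and the assertions follow.
\end{proof}

We call a cycle $e\colon X\to X$ of degree $t$ a \emph{lift of $\eta$} if
$e\sim_nz_X^J$ for all $n$ and all finite intervals $J\supseteq J_n$. By
Lemma~\ref{lem:local}, it suffices to check this for $J=J_n$. Two lifts differ
by a phantom, and the lifts of $0$ are precisely the phantoms. If $X$ is bounded,
every lift represents $\eta_X$. The next lemma is a two-sided form of the
construction in \cite[Proposition~2.7]{KY}.

\begin{lem}\label{lem:exist}
Every complex $X$ admits a lift of $\eta$.
\end{lem}

\begin{proof}
Put $z^n=z_X^{J_n}$. Then $\partial z^n=_n0$, and $z^{n+1}\sim_nz^n$ by
Lemma~\ref{lem:local}. Adding boundaries to the $z^n$ one after another, we obtain
graded maps $e^n$ with $e^{n+1}=_ne^n$. Let $e$ be the graded map with
$e=_ne^n$ for all $n$. Each component of $\partial e$ equals the corresponding
component of $\partial e^n=\partial z^n$ for large $n$. So $e$ is a cycle, and
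$e\sim_nz^n$ for all $n$.
\end{proof}

Lifts commute locally even with maps that are cycles only on a finite
interval.

\begin{lem}\label{lem:comm}
Let $e_X$ and $e_Y$ be lifts of $\eta$, and let $c\colon X\to Y$ be a graded map
of degree $s$. If $\partial c=_N0$ with $N=n+2|s|+|t|+1$, then $[e,c]\sim_n0$.
\end{lem}

\begin{proof}
Put $J=[-N,N]$. By assumption $c$ induces a cycle $X_J\to Y_{J-s}$. As $\eta$
is central in $\bK^b(\mP)$, we get
\[ z_Y^{J-s}c-(-1)^{st}cz_X^J\sim_n0. \]
Since $J\supseteq J_n$ and $J-s\supseteq J_{n+|s|}$, there are graded maps $b$
and $b'$ with
\[ e_Y-z_Y^{J-s}=_{n+|s|}\partial b,\qquad e_X-z_X^J=_n\partial b'. \]
The Leibniz rule gives $(\partial b)c=\partial(bc)\pm b(\partial c)$ and
$c(\partial b')=\pm\partial(cb')\pm(\partial c)b'$. The terms containing
$\partial c$ are $=_n0$. Hence $(e_Y-z_Y^{J-s})c\sim_n0$ and
$c(e_X-z_X^J)\sim_n0$, which proves the lemma.
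\end{proof}

\begin{prop}\label{prop:ph}
Let $e_X$ and $e_Y$ be lifts of $\eta$, and let $f\colon X\to Y$ be a cycle.
\begin{enumerate}
\item The commutator $[e,f]$ is a phantom.
\item If $f$ is a phantom, then $[e,f]=0$ in $\bK(\mP)$.
\item The composite of two phantoms is zero in $\bK(\mP)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) follows at once from Lemma~\ref{lem:comm}.

(2) Choose graded maps $h^n$ with $f=_n\partial h^n$, and put
$c^n=h^{n+1}-h^n$. Then $\partial c^n=_n0$ and
\[ f=\partial h^0+\sum_{n\ge0}\partial c^n, \]
where the sum is finite in each component. By Lemma~\ref{lem:comm} there is a
constant $C$ such that we can write $[e,c^n]=\partial b^n+r^n$ with
$r^n=_{n-C}0$ for all $n\ge C$. So the sum $r=\sum_nr^n$ is also finite in each
component. Since $[e,\partial c]=(-1)^t\partial[e,c]$ for every graded map $c$,
we obtain
\[ [e,f]=(-1)^t\partial\big([e,h^0]+r\big). \]

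(3) Let $f\colon X\to Y$ and $g\colon Y\to W$ be phantoms. Viewed as an
endomorphism of $Y\oplus W$, the map $g$ is a lift of $0$. Apply (2) to
$\binom f0\colon X\to Y\oplus W$, using the zero lift on $X$.
\end{proof}

Part (3) is an analogue of a familiar property of phantom maps in
topology; see \cite{Ch}. In degree zero, an inclusion--exclusion formula
gives central elements directly.

\begin{prop}\label{prop:dense}
Let $\eta\in Z^0(\bK^b(\mP))$ and $n\ge1$. The graded maps
\[ e_X=\sum_{a\in\bZ}\big(z_X^{[a,a+n]}-z_X^{[a+1,a+n]}\big) \]
are chain maps and define an element $\eta^{(n)}\in Z^0(\bK(\mP))$. If $X$ is
concentrated in $[0,r]$ with $r\ge n$, then
\begin{equation}\label{eq:window}
e_X=\sum_{a=0}^{r-n}z_X^{[a,a+n]}-\sum_{a=1}^{r-n}z_X^{[a,a+n-1]}.
\end{equation}
\end{prop}

\begin{proof}
The sum is finite in each component. Let $z^{[a,b]}=z_X^{[a,b]}$. Computed on
$X$, the map $\partial z^{[a,b]}$ has at most two non-zero components,
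\[ dz_a^{[a,b]}\colon X_a\to X_{a-1}\qquad\text{and}\qquad
-z_b^{[a,b]}d\colon X_{b+1}\to X_b. \]
Let $a<b$. Naturality for the projection $X_{[a,b]}\to X_{[a+1,b]}$ shows that
$z_b^{[a,b]}-z_b^{[a+1,b]}$ factors through $d\colon X_b\to X_{b-1}$. Therefore
$z_b^{[a,b]}d=z_b^{[a+1,b]}d$. Dually, $dz_a^{[a,b]}=dz_a^{[a,b-1]}$. In $e_X$,
each interval with $n+1$ elements occurs once with a plus sign, and each interval
with $n$ elements occurs once with a minus sign. So the contributions of the upper
ends to $\partial e_X$ cancel, and so do those of the lower ends.

A chain map $f\colon X\to Y$ induces a chain map $X_J\to Y_J$ for each $J$. Hence
$z_Y^Jf-fz_X^J=\partial h^J$ for some $h^J\colon X_J\to Y_J$ of degree $-1$.
Because the degree is $-1$, it makes no difference whether $\partial h^J$ is
computed before or after extension by zero. The corresponding signed sum of the
$h^J$ is finite in each component and is a null-homotopy for $[e,f]$. The same
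argument shows that the class of $e_X$ does not depend on the choice of the
cycles $z_X^J$. Since $(\Sigma X)_{J+1}=\Sigma(X_J)$, the family $e$ commutes with
$\Sigma$.

Finally, let $X$ be concentrated in $[0,r]$. Then $X_{[a,a+n]}=X_{[a+1,a+n]}$ for
$a<0$, and $X_{[a,a+n]}=X_{[a,a+n-1]}$ for $a>r-n$. Cancelling these terms gives
\eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Given $\eta$, choose a lift $e_X$ for each $X\in\mT$. By
Proposition~\ref{prop:ph}(1), these form an element of $Z^t(\mT/\Ph)$ restricting to
$\eta$. By Lemma~\ref{lem:local}(2), the components of any such element are lifts,
so the element is unique.

(2) By (1), the components of an element of $\Ker\rho$ are phantoms. Now use
Proposition~\ref{prop:ph}(3).

(3) Let $f\colon X\to Y$ be homogeneous. The commutator $\phi=[e,f]$ is a phantom,
so $[e,\phi]=0$ by Proposition~\ref{prop:ph}(2). If $t$ is even, then
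\[ [e^m,f]=\sum_{i=0}^{m-1}e_Y^i\,\phi\,e_X^{m-1-i}=e_Y^{m-2}(me_Y)\phi. \]
Here $me_Y$ is a lift of $m\eta=0$, hence a phantom. So the right hand side
vanishes, and $e^m$ is an element of $Z^*(\mT)$ extending $\eta^m$.

If $t$ is odd, then $[e^2,f]=[e,[e,f]]=0$, so $\eta^2$ extends. This also settles
the case of even $m$. If $m$ is odd, then $2\eta^2=0=m\eta^2$, and hence $\eta^m=0$.

(4) Take $r=n$ in \eqref{eq:window}.
\end{proof}

We now turn to derived categories.

\begin{cor}\label{cor:derived}
Let $\mA$ be an abelian category, and let $\mD$ be one of the following:
\begin{enumerate}
\item[(a)] $\bD^+(\mA)$, where $\mA$ has enough projectives;
\item[(b)] $\bD(\mA)$, where $\mA$ has enough projectives and exact coproducts;
\item[(c)] $\bD(\mA)$, where $\mA$ is a Grothendieck category.
\end{enumerate}
Then the kernel of $Z^*(\mD)\to Z^*(\bD^b(\mA))$ has square zero. The image contains
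$\eta^m$ for every homogeneous $\eta$ with $m\eta=0$, $m\ge2$. For every
$\eta\in Z^0(\bD^b(\mA))$ and $n\ge1$, some element of $Z^0(\mD)$ agrees with $\eta$ on
all complexes with homology concentrated in $[0,n]$.
\end{cor}

\begin{proof}
In cases (a) and (b), let $\mP$ be the category of projectives. Then $\mD$ is
equivalent to $\bK^+(\mP)$, respectively to the category of K-projective complexes
in $\bK(\mP)$ \cite{BN}. Both are admissible: if $X$ is K-projective, then so is
$X_{\le n}$, because $X_{\ge n+1}$ is. The subcategory corresponding to
$\bD^b(\mA)$ is the category $\bK^{+,b}(\mP)$ of complexes in $\bK^+(\mP)$ with
bounded homology, which is admissible as well.

If $X$ is a complex of projectives and $H_i(Y)=0$ for $i>n$, then a chain map
$X\to Y$ is null-homotopic as soon as its restriction to $X_{\le n}$ is
\cite[Lemma~2.6]{KY}. Hence $\bK^{+,b}(\mP)$ has no non-zero phantoms, and
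Theorem~\ref{thm:main}(1) gives the isomorphism
$Z^*(\bD^b(\mA))\cong Z^*(\bK^b(\mP))$ of Krause and Ye. The same fact shows that an
element of $Z^0(\bD^b(\mA))$ which vanishes on the complexes of projectives
concentrated in $[0,n]$ vanishes on all complexes with homology in $[0,n]$. Now
apply Theorem~\ref{thm:main} to $\mD$.

In case (c), let $\mP$ be the category of injectives. Then $\mD$ is equivalent to
the category of K-injective complexes in $\bK(\mP)$ \cite[Tag~079P]{St}. This is
admissible, since each $X_{\le n}$ is K-injective. The rest of the argument is dual.
\end{proof}

Under a finiteness condition there are no phantoms at all.

\begin{cor}\label{cor:complete}
Let $k$ be a complete local noetherian commutative ring, and let $\mP$ be a
$k$-linear additive category with finitely generated $\Hom$-modules. Then
$Z^*(\mT)\cong Z^*(\bK^b(\mP))$ for every admissible $\mT\subseteq\bK(\mP)$. In
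particular, for each module-finite $k$-algebra $\Lambda$,
\[ Z^*(\bK(\proj\Lambda))\cong Z^*(\bD^+(\mo\Lambda))\cong Z^*(\bD^b(\mo\Lambda)). \]
\end{cor}

\begin{proof}
Finitely generated $k$-modules are linearly compact in the discrete topology. So the
graded maps $X\to Y$ of a given degree form a linearly compact module in the product
topology \cite{Ze}. For a phantom $f$, the sets $\{h\mid\partial h=_nf\}$ form a
descending chain of non-empty closed cosets. Their intersection is therefore
non-empty, and $f$ is a boundary.
\end{proof}

\section{The ring of dual numbers}

Let $k$ be a field and $A=k[x]/(x^2)$. We write $\Proj A$ for the category of all
projective $A$-modules and $\proj A$ for the finitely generated ones. For $m\le n$,
let $A_m^n$ be the complex with $A$ in degrees $m,\dots,n$ and differentials $x$.
By \cite[Proposition~5.2]{KY}, the ring $Z^0(\bK^b(\proj A))$ consists of the formal
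sums
\begin{equation}\label{eq:sum}
\mu+\sum_{r\ge0}\lambda_r\eta_r\qquad(\mu,\lambda_r\in k),
\end{equation}
with $\eta_r\eta_s=0$. Here $\eta_r$ acts on $A_m^{m+r}$ as multiplication by $x$ in
degree $m$ and as zero in the other degrees. It vanishes on $A_m^n$ if $n-m\ne r$.

Over a local ring with nilpotent maximal ideal, each bounded complex of projectives
is homotopy equivalent to a bounded complex of free modules whose differentials have
entries in the maximal ideal. We call such a complex \emph{minimal}. A minimal
complex over $A$ is given by a finite chain of linear maps between vector spaces, so
it is a direct sum of complexes $A_m^n$. These are compact. Hence \eqref{eq:sum} also
describes $Z^0(\bK^b(\Proj A))\cong Z^0(\bD^b(\Mod A))$.

\begin{thm}\label{thm:dual}
Let $\mT$ be any of $\bD^+(\Mod A)$, $\bD(\Mod A)$ and $\bK(\Proj A)$. The element
\eqref{eq:sum} extends to $Z^0(\mT)$ if and only if $\lambda_{r+2}=\lambda_r$ for all
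sufficiently large $r$.
\end{thm}

The obstruction comes from a filtered vector space with few endomorphisms. It is
modelled on the tree modules used, for example, in \cite{Sa}.

Let $W_r$ be the vector space with basis $\{e_\tau\mid\tau\in\bN^r\}$. For an infinite
sequence $b\in\bN^{\bN}$, let $b|r$ be its initial segment of length $r$, and put
$v_b=(e_{b|r})_{r\ge0}$. Let $V\subseteq\prod_{r\ge0}W_r$ be the span of all $e_\tau$ and
all $v_b$. Let $V_r\subseteq V$ consist of the vectors whose components in
$W_0,\dots,W_{r-1}$ vanish, so that $V_0=V$.

\begin{lem}\label{lem:tree}
Let $H\colon V\to V$ be linear, and let $\sigma_r\in k$ satisfy
$(H-\sigma_r)V_r\subseteq V_{r+1}$ for all $r\ge0$. Then the sequence $(\sigma_r)$ is
eventually constant.
\end{lem}

\begin{proof}
We construct $b\in\bN^{\bN}$ recursively. Suppose that $b|(r-1)$ has been chosen. The
$W_r$-component of $H(\sum_{s<r}e_{b|s})$ involves only finitely many basis vectors.
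Choose the next entry of $b$ so that $e_{b|r}$ is not among them.

The vector $v_b-\sum_{s<r}e_{b|s}$ lies in $V_r$ and has $W_r$-component $e_{b|r}$. It
follows that the coefficient of $e_{b|r}$ in $H(v_b)$ is $\sigma_r$. But for each
$v\in V$, the coefficient of $e_{b|r}$ in $v$ is eventually constant as a function of
$r$, because this holds for the spanning vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We may assume $\mu=0$. Put $\eta=\sum\lambda_r\eta_r$.

Suppose that $\lambda_{r+2}=\lambda_r$ for $r\ge n-1$, where $n\ge1$. On $A_0^r$,
multiplication by $x$ in degree $a$ alone is homotopic to multiplication by $(-1)^ax$
in degree $0$ alone. By \eqref{eq:window}, for $r\ge n$ the coefficient of $\eta_r$ in
the restriction of $\eta^{(n)}$ is
\[ \lambda_n\sum_{a=0}^{r-n}(-1)^a-\lambda_{n-1}\sum_{a=1}^{r-n}(-1)^a=
\begin{cases}\lambda_n&\text{if $r-n$ is even,}\\
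\lambda_{n-1}&\text{if $r-n$ is odd.}\end{cases} \]
This equals $\lambda_r$. Thus $\eta^{(n)}\in Z^0(\bK(\Proj A))$ extends $\eta$, and we can
restrict it to $\mT$.

Conversely, suppose that $\eta$ extends to $\zeta\in Z^0(\mT)$. Note that $\mT$ contains
$\bK^+(\Proj A)$. Let $X$ be the complex with $X_i=A\otimes_kV_i$ for $i\ge0$ and $X_i=0$
for $i<0$, whose differential is $x$ tensored with the inclusion $V_i\subseteq V_{i-1}$.
Put $Y=X_{\ge1}$. Represent $\zeta_X$ and $\zeta_Y$ by chain maps with components
$f_i+xg_i$ and $f_i'+xg_i'$, where $f_i,g_i,f_i',g_i'$ are endomorphisms of $V_i$.

Let $v\in V_r$. There is a chain map $A_0^r\to X$ sending $1$ to $1\otimes v$ in each
degree. We apply naturality to it and compare coefficients of $x$. This gives vectors
$w_i\in V_{i+1}$, with $w_{-1}=0$, such that
\[ g_i(v)-\delta_{i0}\lambda_rv=w_i+w_{i-1}\qquad(0\le i\le r). \]
The alternating sum of these equations yields
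\begin{equation}\label{eq:X}
\sum_{i=0}^r(-1)^ig_i(v)\equiv\lambda_rv\pmod{V_{r+1}}.
\end{equation}
For $r\ge1$, the same argument for $A_1^r\to Y$ yields
\begin{equation}\label{eq:Y}
\sum_{i=1}^r(-1)^ig_i'(v)\equiv-\lambda_{r-1}v\pmod{V_{r+1}}.
\end{equation}
Finally, naturality for the projection $X\to Y$ gives linear maps
$h_i\colon V_i\to V_{i+1}$, $i\ge0$, with $g_i-g_i'=h_i+h_{i-1}|_{V_i}$ for $i\ge1$. Hence
\[ \sum_{i=1}^r(-1)^i(g_i-g_i')(v)\equiv-h_0(v)\pmod{V_{r+1}}. \]
Combining this with \eqref{eq:X} and \eqref{eq:Y}, we find that $H=g_0-h_0$ satisfies
\[ H(v)\equiv(\lambda_r+\lambda_{r-1})v\pmod{V_{r+1}}\qquad(v\in V_r). \]
By \eqref{eq:X}, this also holds for $r=0$ if we put $\lambda_{-1}=0$. Now
Lemma~\ref{lem:tree} shows that $\lambda_r+\lambda_{r-1}$ is eventually constant, which is
the required condition.
\end{proof}

\begin{cor}
Let $\eta=1+\sum_{j\ge0}\eta_{3j}\in Z^0(\bD^b(\Mod A))$ and $m\ge1$. Then $\eta^m$ extends to
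$\bD(\Mod A)$ if and only if $m=0$ in $k$.
\end{cor}

\begin{proof}
We have $\eta^m=1+m\sum_{j\ge0}\eta_{3j}$.
\end{proof}

Thus in characteristic $p$ no exponent smaller than $p$ works in
Theorem~\ref{thm:main}(3), and in characteristic zero no exponent works at all. By
contrast, Corollary~\ref{cor:complete} shows that every element \eqref{eq:sum} extends to
$\bK(\proj A)$.

\section{A central element vanishing on all bounded complexes}

Let $k$ be a field. Let $R$ be the $k$-algebra with basis $1$, $x$, $u_j$, $v_j$ $(j\ge0)$
in which
\[ u_jx=v_j,\qquad xu_j=v_{j+1}, \]
and all other products of two basis elements different from $1$ are zero. This is a
local algebra whose maximal ideal $\mathfrak m$ has cube zero. Let $D\colon R\to R$ be the
linear map sending $x$ to $v_0$ and all other basis elements to zero. It is a derivation,
since $D(\mathfrak m^2)=0$ and $v_0$ is annihilated by $\mathfrak m$ on both sides.

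For a complex $X$ of free right $R$-modules, choose bases and apply $D$ to the entries of
the differential. This gives a graded map $\theta_X=D(d)$ of degree $1$. Applying $D$ to
$d^2=0$ shows that $\theta_X$ is a cycle. Applying $D$ to $\partial f=0$ shows that
$[\theta,f]=-\partial(Df)$ for every cycle $f$. So we obtain
$\theta\in Z^1(\bK(\Proj R))$; this is the usual action of the Hochschild class of $D$.

\begin{thm}\label{thm:kernel}
The element $\theta$ vanishes on $\bK^b(\Proj R)$, but not on $\bK^+(\Proj R)$. Hence the
restriction maps from $Z^1(\bD^+(\Mod R))$ and from $Z^1(\bD(\Mod R))$ to
$Z^1(\bD^b(\Mod R))$ are not injective.
\end{thm}

\begin{proof}
For a polynomial $c=\sum c_jz^j\in k[z]$, put $u(c)=\sum c_ju_j$ and $v(c)=\sum c_jv_j$. Then
$xu(c)=v(zc)$ and $u(c)x=v(c)$.

Let $X$ be a minimal complex concentrated in $[a,b]$. Write $d_i=xa_i+d_i'$, where $a_i$ is a
matrix over $k$ and the entries of $d_i'$ lie in the span of the $u_j$ and $v_j$. Then
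$(\theta_X)_i=v_0a_i$. Define polynomials by $p_b=0$ and $p_{i-1}=zp_i-1$ for $a<i\le b$. Let
$h_i\colon X_i\to X_i$ be the scalar matrix $u(p_i)$. Then
\[ d_ih_i-h_{i-1}d_i=v(zp_i-p_{i-1})a_i=v_0a_i, \]
so $\theta_X=0$ in $\bK(\Proj R)$.

Now let $X$ have $R$ in every degree $i\ge0$, with all differentials equal to $x$. A
null-homotopy for $\theta_X$ consists of elements $h_i\in R$ with $xh_i-h_{i-1}x=v_0$ for
$i\ge1$. Let $u(p_i)$ be the component of $h_i$ in the span of the $u_j$. Then
$zp_i-p_{i-1}=1$, and therefore
\[ p_0=-(1+z+\dots+z^{n-1})+z^np_n\qquad\text{for all }n\ge1. \]
No polynomial $p_0$ satisfies these equations, so $\theta_X\ne0$.

The last assertion follows since $Z^1(\bD^b(\Mod R))\cong Z^1(\bK^b(\Proj R))$.
\end{proof}

\begin{rem}
Three questions remain open here. We do not know whether \eqref{eq:res} can fail to be
injective for a finite dimensional algebra, whether Theorem~\ref{thm:main}(4) holds in
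positive degrees, or whether \eqref{eq:res} is always surjective modulo nilpotent
elements.
\end{rem}

\section{Categories generated in finitely many steps}

Let $\mT$ be a triangulated category and $\mS$ a full subcategory closed under
$\Sigma^{\pm1}$. We write $\mS*\mS'$ for the class of objects $X$ that fit into an exact
triangle $S\to X\to S'\to\Sigma S$ with $S\in\mS$ and $S'\in\mS'$. As in \cite{Ro}, let
$\langle\mS\rangle_1$ be the closure of $\mS$ under finite direct sums and summands, and let
$\langle\mS\rangle_{i+j}$ consist of the summands of objects in
$\langle\mS\rangle_i*\langle\mS\rangle_j$. Central elements extend uniquely to finite direct
sums and to summands.

A homomorphism of graded commutative $\bF_p$-algebras is an \emph{$F$-isomorphism} if its
kernel is a nilpotent ideal and, for some power $q$ of $p$, its image contains the $q$-th
power of every homogeneous element. For example, the map $\rho$ of Theorem~\ref{thm:main} is an
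$F$-isomorphism with $q=p$ whenever $\mP$ is $\bF_p$-linear.

\begin{thm}\label{thm:gen}
Suppose that $\mT=\langle\mS\rangle_d$, and let $\rho\colon Z^*(\mT)\to Z^*(\mS)$ be the
restriction map.
\begin{enumerate}
\item We have $(\Ker\rho)^d=0$.
\item Every homogeneous element of $Z^*(\mS)$ of finite additive order has a power in the
image of $\rho$.
\item If $\mT$ is $\bF_p$-linear, then $\rho$ is an $F$-isomorphism with
$q=p^{2\lceil\log_2d\rceil}$.
\end{enumerate}
\end{thm}

Part (1) is the ghost lemma and is well known; see \cite{Ro,Li} and
\cite[Remark~2.2]{KY}. For (2) and (3) we use the method by which Hopkins and Smith
\cite{HS} make self maps central, with exponents that are uniform over the whole category.

\begin{lem}\label{lem:step}
Suppose that $\mS$ is additive. Let $\eta\in Z^t(\mS)$, where $t$ is even or $\mT$ is
$\bF_2$-linear.
\begin{enumerate}
\item If $m\eta=0$ with $m\ge1$, then $\eta^{6m^2}$ extends to an element of $Z^*(\mS*\mS)$ that
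is annihilated by $m^2$.
\item If $\mT$ is $\bF_p$-linear, then $\eta^{p^2}$ extends to $Z^*(\mS*\mS)$.
\end{enumerate}
\end{lem}

\begin{proof}
By assumption no signs occur. For each $X\in\mS*\mS$, choose an exact triangle
\[ S_X\xrightarrow{b_X}X\xrightarrow{c_X}S'_X\to\Sigma S_X \]
with $S_X,S'_X\in\mS$, taking $b_X=\mathrm{id}$ if $X\in\mS$. By the axiom (TR3), there is an
endomorphism $e_X$ of degree $t$ with $e_Xb_X=b_X\eta$ and $c_Xe_X=\eta c_X$. The operator
$\delta(f)=[e,f]$ satisfies the Leibniz rule. It annihilates all $b_X$, all $c_X$, and all
homogeneous morphisms between objects of $\mS$.

We claim that $\delta^4=0$. First let $s\colon S\to Y$ with $S\in\mS$. Then
$c_Y\delta(s)=\delta(c_Ys)=0$, so $\delta(s)=b_Ys'$ for some $s'\colon S\to S_Y$. Thus
$\delta^2(s)=b_Y\delta(s')=0$. Now let $f\colon X\to Y$ be arbitrary. Then
$\delta^2(f)b_X=\delta^2(fb_X)=0$, so $\delta^2(f)=sc_X$ for some $s\colon S'_X\to Y$. Hence
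$\delta^4(f)=\delta^2(s)c_X=0$.

Left multiplication by $e_Y$ is the sum of $\delta$ and right multiplication by $e_X$, and these
two operators commute. So for $N\ge4$,
\[ [e^N,f]=\sum_{j=1}^3\binom Nj\delta^j(f)\,e_X^{N-j}. \]
In case (2), the binomial coefficients vanish for $N=p^2$. In case (1), we have $(me_X)b_X=0$
and $c_X(me_X)=0$. So $me_X$ factors through both $c_X$ and $b_X$, which gives $m^2e_X^2=0$. For
$N=6m^2$, the three binomial coefficients are divisible by $m^2$, and $N-j\ge2$. In both cases
$e^N$ is central and extends $\eta^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
(1) If $\eta$ vanishes on $\mS$ and $\zeta$ vanishes on $\mS'$, then $\eta\zeta$ vanishes on
$\mS*\mS'$. Indeed, for a triangle $S\xrightarrow{b}X\xrightarrow{c}S'\to\Sigma S$, the map
$\eta_X$ factors through $c$, and $c\zeta_X=0$. Now use induction on $d$.

For (2), replace the given element by its square, so that its degree is even. For (3), note that
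if $p$ is odd then elements of odd degree have square zero. In both cases, apply
Lemma~\ref{lem:step} successively to $\langle\mS\rangle_1$, $\langle\mS\rangle_2$,
$\langle\mS\rangle_4$, and so on, $\lceil\log_2d\rceil$ times in all.
\end{proof}

Our first application compares a compactly generated category with its compact objects.

\begin{cor}\label{cor:compact}
Let $\mT$ be a compactly generated triangulated category such that a skeleton of the subcategory
$\mT^c$ of compact objects has at most $\aleph_n$ morphisms, where $n<\omega$. Then the conclusions
of Theorem~\ref{thm:gen} hold for $Z^*(\mT)\to Z^*(\mT^c)$, with $d=n+2$. In particular,
\[ Z^*(\bD(\Mod R))\longrightarrow Z^*(\bK^b(\proj R)) \]
is an $F$-isomorphism for every $\bF_p$-algebra $R$ of cardinality less than $\aleph_\omega$.
\end{cor}

\begin{proof}
Let $\mS$ consist of the summands of coproducts of compact objects. Compactness gives
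$Z^*(\mS)\cong Z^*(\mT^c)$, so it suffices to recall why $\mT=\langle\mS\rangle_{n+2}$.

For $X\in\mT$, let $hX$ be the restriction of $\Hom(-,X)$ to $\mT^c$. This is a flat
$\mT^c$-module, and it is projective precisely when $X\in\mS$ \cite{Kr}. A flat module over a
category with at most $\aleph_n$ morphisms has projective dimension at most $n+1$ \cite{Si}.
Starting from $X^0=X$, choose exact triangles $X^{i+1}\to S^i\to X^i\to\Sigma X^{i+1}$ with
$S^i\in\mS$ and $hS^i\to hX^i$ surjective. Then $hX^{n+1}$ is projective, and hence
$X\in\langle\mS\rangle_{n+2}$.
\end{proof}

\begin{rem}
The bound on the cardinality cannot be relaxed to $\aleph_\omega$ for compactly generated
categories. Aoki \cite[\S3.2]{Ao} constructs a locally profinite space $U$ of weight
$\aleph_\omega$ and classes $\alpha_i\in H^1(U,\bF_2)$ such that every product
$\alpha_0\cdots\alpha_i$ is non-zero. These classes act centrally on the derived category of sheaves
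of $\bF_2$-vector spaces on $U$. Each compact object is supported on a compact open subset, and such
a subset has no higher cohomology. So the $\alpha_i$ vanish on compact objects, and the kernel of
restriction is not nilpotent.
\end{rem}

For finite dimensional algebras no condition on cardinality is needed, and the $F$-isomorphism class
of the center can be identified. The exact image of Hochschild cohomology in the Yoneda algebra is
described by Briggs and G\'elinas \cite{BG}.

\begin{cor}
Let $\Lambda$ be a finite dimensional algebra over a perfect field $k$ of characteristic $p>0$. Put
$S=\Lambda/\rad\Lambda$ and $E=\Ext^*_\Lambda(S,S)$, and let $Z(E)$ be the graded center of $E$. Then
each of the natural maps
\[ \HH^*(\Lambda)\to Z^*(\bD(\Mod\Lambda))\to Z^*(\bD^b(\mo\Lambda))\to Z(E) \]
is an $F$-isomorphism.
\end{cor}

\begin{proof}
The radical filtration builds every complex, in a bounded number of steps, from summands of
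coproducts of shifts of $S$. By Theorem~\ref{thm:gen}(1), the maps from the two middle terms to
$Z(E)$ have nilpotent kernels. Since taking $p$-th powers is additive on homogeneous elements of a
given degree, it suffices to prove that the composite $\chi\colon\HH^*(\Lambda)\to Z(E)$ is an
$F$-isomorphism.

As $k$ is perfect, the bimodule $B=\Hom_k(S,S)$ is semisimple and contains every simple bimodule.
Hence $\bD^b(\mo\Lambda^e)$ is generated in finitely many steps by the shifts of $B$. Also
$\Ext^*_{\Lambda^e}(B,B)\cong E\otimes_kE^{\mathrm{op}}$. The ring $\HH^*(\Lambda)$ acts on
$\bD^b(\mo\Lambda^e)$ through one of the two module structures, and $\alpha$ acts on $B$ as
$\chi(\alpha)\otimes1$. So $\Ker\chi$ acts nilpotently on the object $\Lambda$, and is therefore a
nilpotent ideal.

Let $\eta\in Z(E)$ be homogeneous. Then $\eta\otimes1$ is central. By Theorem~\ref{thm:gen}(3) there
is $\zeta\in Z^*(\bD^b(\mo\Lambda^e))$ with $\zeta_B=\eta^q\otimes1$, where $q$ depends only on
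$\Lambda$. Let $u\colon\Lambda\to B$ be the action map. Under the isomorphism
$\Ext^*_{\Lambda^e}(\Lambda,B)\cong E$, the equation $u\zeta_\Lambda=\zeta_Bu$ becomes
$\chi(\zeta_\Lambda)=\eta^q$.
\end{proof}

\end{document}
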